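\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Line Shellings of Tropical Linear Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every regular subdivision of a tropical linear space is shellable, and that each generic vector determines a shelling. This extends the lexicographic line shellings of Backman, Dorpalen-Barry, Nathanson, Partida and Prime from nested set complexes to all quasi-projective fans supported on a Bergman fan, simplicial or not, and to valuated matroids. We also give examples showing that their nested lexicographic order need not be a shelling, and that the positive side of a Bergman fan need not be shellable.
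\end{abstract}

\maketitle

\section{Introduction}

Bruggesser--Mani shelled the normal fan of a polytope by sorting the vertices with a generic linear functional \cite{BM}. Bj\"orner shelled the order complex of a geometric lattice by sorting its maximal chains lexicographically \cite{Bj}. Backman, Dorpalen-Barry, Nathanson, Partida and Prime recently connected the two constructions \cite[Theorem 1]{BDNPP}. They triangulate the Bergman fan of a matroid by a nested set complex, replace the polytope by a cubical normal complex in the sense of Nathanson--Ross \cite{NR}, and prove that the lexicographic order on its vertices is a shelling order.

Their theorem is narrower than that of Bruggesser--Mani in two ways: the fan must come from a building set, and the functional must be lexicographic. In this article we remove both restrictions.

We work with tropical linear spaces, which are to valuated matroids what Bergman fans are to matroids \cite{Sp}. Let $\Sigma$ be a polyhedral subdivision of such a space. Call its maximal cells \emph{chambers}, and write $V_\sigma$ for the linear space parallel to a cell $\sigma$. A \emph{normal configuration} assigns to each chamber a point $v_\sigma\in V_\sigma$, subject to the inequalities that hold between adjacent vertices of a polytope. It is \emph{polymatroidal} if it also satisfies local monotonicity and submodularity inequalities (Definition \ref{def:normal}). For $\gamma\in\R^n$, let $\gamma^\sigma$ be the \emph{tropical projection} of $\gamma$ to $V_\sigma$, that is, the coordinatewise smallest vector of $V_\sigma$ that is at least $\gamma$.

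\begin{theorem}\label{thm:main}
Let $\Sigma$ be a subdivision of a tropical linear space in $\R^n$.
\begin{enumerate}
\item If $\Sigma$ is regular, then it has a polymatroidal normal configuration.
\item For every normal configuration, the decreasing lexicographic order of the points $v_\sigma$ is a shelling order for $\Sigma$.
\item For every polymatroidal normal configuration and every generic $\gamma\in\R^n$, the decreasing order of the numbers $\langle v_\sigma,\gamma^\sigma\rangle$ is a shelling order for $\Sigma$.
\end{enumerate}
Ties may be broken arbitrarily. In particular, every regular subdivision of a tropical linear space is shellable.
\end{theorem}

A cubical normal complex yields a normal configuration (Proposition \ref{prop:cubical}), so part (2) contains \cite[Theorem 1]{BDNPP}. An example in \cite[Section 3.2]{BDNPP} shows that sorting by $\langle v_\sigma,\gamma\rangle$ can fail for generic $\gamma$. Part (3) avoids this failure by projecting $\gamma$ tropically. It specializes both to the shellings of Bruggesser--Mani and to Bj\"orner's order (Section \ref{sec:fine}).

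The proof uses no induction on links. We place a constant vector field on each chamber, in such a way that every point flows into exactly one chamber. This uniqueness is a geometric form of the uniqueness of Bj\"orner's increasing chain. It reduces the shelling property to a comparison of the chambers around a single wall, which is a computation in rank two.

The strongest earlier results that we know are due to Coron--Ferroni--Li, who prove that nested set complexes of matroids are vertex decomposable and have convex ear decompositions \cite{CFL}. Vertex decomposability is false in our generality, since it already fails for some simplicial polytopes \cite{DK}. Their second result does extend.

\begin{theorem}\label{thm:ears}
The simplicial complex of any regular simplicial fan supported on the Bergman fan of a loopless matroid has a convex ear decomposition.
\end{theorem}

Theorem \ref{thm:main} applies to several families for which, as far as we know, shellability had not been established. One is the coarse Bergman complex of a matroid \cite{AK}, which need not be simplicial \cite{FS}. A second is the tropical linear space of a valuated matroid with its usual cell structure. A third is the conormal fan of Ardila--Denham--Huh \cite{ADH}, a quasi-projective simplicial fan supported on the Bergman fan of $M\oplus M^\perp$.

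We also address two questions discussed in \cite{BDNPP}. The first is whether the nested lexicographic order introduced there is a shelling order. Section \ref{sec:NL} gives a counterexample on four elements. The second, due to Adiprasito--Bj\"orner \cite{AB}, is whether the positive side of a Bergman fan is shellable. For a weight vector $\omega$, let $\cL^{>0}$ be the poset of nonempty proper flats $F$ with $\sum_{i\in F}\omega_i>0$.

\begin{theorem}\label{thm:positive}
There is a matroid of rank $4$ on $384$ elements, with a generic weight vector of sum zero, such that $H_1(\cL^{>0};\F_2)\neq0$. The order complex of $\cL^{>0}$ is two-dimensional and not simply connected, and hence not shellable.
\end{theorem}

Section \ref{sec:background} contains the definitions and Section \ref{sec:examples} the examples. We construct normal configurations in Section \ref{sec:construct} and prove Theorem \ref{thm:main} in Section \ref{sec:proof}. Sections \ref{sec:ears} and \ref{sec:positive} prove Theorems \ref{thm:ears} and \ref{thm:positive}.

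\subsection{Additional Related Works}

Balla--Joswig--Weis use line shellings to shell compactifications of tropical hypersurfaces \cite{BJW}. Like them, we treat unbounded cells by truncation. Connectivity through codimension one of tropical varieties is studied by Maclagan--Yu \cite{MY} and Lee \cite{Lee}. Tropical projection onto a Bergman fan appears in work of Ardila \cite{Ar}.

Earlier versions of \cite{AB} state, as Theorem 2.1, that $\cL^{>0}$ is homotopy Cohen--Macaulay for generic weights of nonnegative sum, as conjectured by Mikhalkin--Ziegler. Theorem \ref{thm:positive} contradicts that statement, though it says nothing about rational homology. A later, retitled version of \cite{AB} describes in its Appendix A an obstruction to the earlier argument. We have seen only part of that version and cannot say whether it anticipates Theorem \ref{thm:positive}. None of our proofs relies on \cite{AB}.

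\section{Background}\label{sec:background}

Throughout, $E=\{1,\dots,n\}$, and $e_A\in\R^E$ is the indicator vector of $A\subseteq E$.

\subsection{Shellings}

An order on the maximal cells of a pure polytopal complex is a \Dfn{shelling order} if the complex is zero-dimensional, or if each cell after the first meets the union of its predecessors in a nonempty union of facets that begins a shelling of its boundary \cite[Definition 8.1]{Zi}.

\begin{theorem}[{\cite{BM}; see \cite[Lemma 8.10 and Theorem 8.12]{Zi}}]\label{thm:BM}
Let $P$ be a polytope, and let $p$ be a point of its affine span that lies on no facet hyperplane. The facets whose inequalities $p$ violates begin a shelling of $\partial P$. So do the remaining facets.
\end{theorem}

Let $\Sigma$ be a pure polyhedral complex, possibly unbounded. Its \Dfn{chambers} are its maximal cells and its \Dfn{walls} are its cells of codimension one. We call an order on the chambers a shelling order if it shells the complex with maximal cells $\sigma\cap Q$, for every polytope $Q$ containing a sufficiently large ball about the origin. If $\Sigma$ is a fan, we also require that it shell the complex of cross-sections of the cones modulo the lineality space. This last condition is the usual one for fans, and for a nested set fan it says that the order shells the nested set complex.

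\subsection{Bergman fans and tropical linear spaces}

Let $\nu\colon\binom Er\to\R\cup\{-\infty\}$ be a function that is finite exactly on the bases of a loopless matroid $M$. It is a \Dfn{valuated matroid} if, for each $x\in\R^E$, the sets $B$ maximizing $\nu(B)+\langle x,e_B\rangle$ are the bases of a matroid $M_x$ \cite{DW,Sp}. Its \Dfn{tropical linear space} is
\[
L=\{x\in\R^E: M_x\text{ is loopless}\}.
\]
If $\nu$ vanishes on the bases of $M$, then $L$ is the support $L(M)$ of the \Dfn{Bergman fan} of $M$.

\begin{theorem}[Ardila--Klivans \cite{AK}]\label{thm:AK}
A vector $y$ lies in $L(M)$ if and only if all its upper level sets $\{i:y_i\geq t\}$ are flats of $M$. The cones $\R e_E+\operatorname{cone}(e_{F_1},\dots,e_{F_{r-1}})$, for maximal chains of flats $\emptyset=F_0\subsetneq\dots\subsetneq F_r=E$, are the chambers of a fan with support $L(M)$.
\end{theorem}

This fan is the \Dfn{fine subdivision}. For fixed $x$ and small $y$, the bases of $M_{x+y}$ are the bases of $M_x$ of largest $y$-weight. Therefore
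\begin{equation}\label{eq:local}
L\text{ coincides with }x+L(M_x)\text{ near each point }x\in L.
\end{equation}

A \Dfn{subdivision} of $L$ is a finite polyhedral complex $\Sigma$ with union $L$. By \eqref{eq:local} it is pure of dimension $r$. The next two lemmas are familiar for the standard subdivisions, and we check them for all $\Sigma$. For a partition $\pi$ of $E$, let $V_\pi$ be the space of vectors that are constant on its blocks.

\begin{lemma}\label{lem:chamber}
For each chamber $\sigma$ there is a partition $\pi(\sigma)$ into $r$ blocks with $V_\sigma=V_{\pi(\sigma)}$. For $x$ in the relative interior of $\sigma$, the bases of $M_x$ are the transversals of $\pi(\sigma)$. The partition determines the affine span of $\sigma$.
\end{lemma}

\begin{proof}
By \eqref{eq:local} we have $V_\sigma=L(M_x)$. So $V_\sigma$ is the span of a chamber of the fine subdivision of $L(M_x)$, which has the form $V_\pi$. By Theorem \ref{thm:AK}, the flats of $M_x$ are the unions of blocks, so its bases are the transversals. Finally, $\nu(B)+\langle x,e_B\rangle$ is the same for all transversals $B$, and this determines $x_i-x_j$ whenever $i$ and $j$ share a block.
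\end{proof}

Thus $\gamma^\sigma$ takes the value $\max_{i\in A}\gamma_i$ on each block $A$ of $\pi(\sigma)$. We call $\gamma$ \Dfn{generic} if its entries are distinct and $\gamma^\sigma\notin V_\tau$ whenever $\tau$ is a wall of $\sigma$. Once the order of the entries is fixed, $\gamma\mapsto\gamma^\sigma$ is given by a linear surjection onto $V_\sigma$. So all vectors outside finitely many hyperplanes are generic.

A vector $u\in V_\sigma$ \Dfn{points into} $\sigma$ at a wall $\tau$ if the affine function defining $\tau$, taken nonnegative on $\sigma$, strictly increases along $u$.

\begin{lemma}\label{lem:wall}
Each wall $\tau$ is of one of two kinds.
\begin{enumerate}
\item A \Dfn{plain} wall lies in exactly two chambers. They have the same partition and lie on opposite sides of $\tau$.
\item A \Dfn{branching} wall lies in $k\geq3$ chambers $\sigma_1,\dots,\sigma_k$. Here $V_\tau=V_\rho$ for a partition $\rho$ into $r-1$ blocks, one of which has a decomposition $H=A_1\sqcup\dots\sqcup A_k$. The partition $\pi(\sigma_i)$ arises from $\rho$ by splitting $H$ into $A_i$ and $H\setminus A_i$, and $e_{A_i}$ points into $\sigma_i$ at $\tau$.
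\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x$ in the relative interior of $\tau$ so that $M_x$ has as few bases as possible. For small $y\in V_\tau$ we then have $M_{x+y}=M_x$, so all bases of $M_x$ have the same $y$-weight. Any two elements of a circuit form the symmetric difference of two bases. Hence $y$ is constant on the connected components of $M_x$, and there are at least $r-1$ components.

If there are $r$, then each has rank one and $L(M_x)$ is a linear space. Otherwise the components form a partition $\rho$ with $V_\rho=V_\tau$. One component $H$ has rank two and the others have rank one. Being connected, $H$ has $k\geq3$ parallel classes $A_i$, and $L(M_x)=\bigcup_i(V_\tau+\R_{\geq0}e_{A_i})$. Near $x$, the chambers containing $\tau$ are distinct half-spaces bounded by $x+V_\tau$. The two cases now follow from \eqref{eq:local}.
\end{proof}

We keep the notation $H,A_i,\sigma_i$ for branching walls, and we index so that $\min A_1<\dots<\min A_k$.

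\begin{definition}
A subdivision $\Sigma$ is \Dfn{regular} if some continuous function $\varphi\colon L\to\R$ is affine on each cell and strictly convex across each plain wall.
\end{definition}

This asks less than the usual definitions, since it imposes no convexity at branching walls. In particular, it holds if $\Sigma$ is a quasi-projective fan or a subcomplex of a regular subdivision of $\R^E$.

\subsection{Normal configurations}

\begin{definition}\label{def:normal}
A \Dfn{normal configuration} for $\Sigma$ is a family of points $v_\sigma\in V_\sigma$, one for each chamber, such that whenever distinct chambers $\sigma,\sigma'$ share a wall $\tau$,
\begin{enumerate}
\item[(N1)] $v_\sigma-v_{\sigma'}$ is orthogonal to $V_\tau$, and
\item[(N2)] $\langle v_\sigma-v_{\sigma'},u\rangle>0$ for the vectors $u$ that point into $\sigma$ at $\tau$.
\end{enumerate}
At a branching wall put $a_i=\langle v_{\sigma_i},e_{A_i}\rangle$ and $h=\langle v_{\sigma_i},e_H\rangle$; by (N1), $h$ does not depend on $i$. The configuration is \Dfn{polymatroidal} if at every branching wall
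\begin{enumerate}
\item[(N3)] $a_i\geq0$ and $a_i+a_j>h$ for all $i\neq j$.
\end{enumerate}
\end{definition}

Given (N1), it is enough to check (N2) for one vector $u$. For the chambers $\sigma_i,\sigma_j$ at a branching wall, the choice $u=e_{A_i}$ turns (N2) into
\begin{equation}\label{eq:N2}
a_i>\theta_{ij}(h-a_j),\qquad\text{where }\theta_{ij}=\frac{|A_i|}{|H\setminus A_j|}\in(0,1).
\end{equation}

\section{Illustration of Main Result}\label{sec:examples}

\subsection{Normal fans and the fine subdivision}\label{sec:fine}

For the free matroid we have $L=\R^E$, every wall is plain, and $\gamma^\sigma=\gamma$. The vertices of a polytope form a polymatroidal normal configuration for its normal fan, and Theorem \ref{thm:main}(3) gives the line shellings of Bruggesser--Mani.

Now take the fine subdivision of any $L(M)$, and fix $c_1>\dots>c_r\geq0$. For the chamber $\sigma$ of a chain with differences $D_j=F_j\setminus F_{j-1}$, put $v_\sigma=\sum_jc_je_{D_j}/|D_j|$. At a wall that omits rank $j$, condition (N1) is clear and (N2) follows from $c_j>c_{j+1}\geq 0$. If the wall is branching, then $a_i=c_j$ and $h=c_j+c_{j+1}$, so (N3) holds. Hence sorting the maximal chains by
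\[
\langle v_\sigma,\gamma^\sigma\rangle=\sum_jc_j\max_{i\in D_j}\gamma_i
\]
gives a shelling whenever $\gamma$ has distinct entries. For $\gamma_1>\dots>\gamma_n$ and $c_j=\epsilon^j$ with $\epsilon$ small, this is the lexicographic order on the words $(\min D_1,\dots,\min D_r)$, which is Bj\"orner's order.

The broom matroid of \cite[Section 3]{BDNPP} has ground set $\{0,1,2,3\}$ and rank two flats $01$, $02$, $03$, $123$. The vector $\gamma=(1,100,101,-1000)$ is shown there not to give a shelling. With the same $\gamma$ and $c=(2,1,0)$, our order is
\[
\begin{array}{c|ccccccccc}
F_1&2&1&2&1&0&0&0&3&3\\
F_2&123&123&02&01&02&01&03&123&03\\ \hline
\langle v_\sigma,\gamma^\sigma\rangle&302&301&203&201&103&102&-998&-1899&-1999
\end{array}
\]
Each edge $\{F_1,F_2\}$ after the first meets an earlier one, so this is a shelling.

\subsection{The coarse subdivision}

The cells of the \Dfn{coarse subdivision} of $L$ are the closures of the sets on which $M_x$ is constant. Its chambers have distinct partitions by Lemma \ref{lem:chamber}, so it has no plain walls and is regular. Put
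\begin{equation}\label{eq:bary}
b_\sigma=\sum_{A\in\pi(\sigma)}\frac{e_A}{|A|}.
\end{equation}
This is the barycenter of the matroid polytope dual to $\sigma$. These points satisfy (N1), with $a_i=1$ and $h=2$, so they satisfy \eqref{eq:N2}. Thus the decreasing lexicographic order of the barycenters shells the coarse subdivision of every tropical linear space.

For example, let $n=4$ and $r=2$, with $\nu(12)=\nu(34)=-1$ and $\nu=0$ on the other pairs. Modulo $e_E$, the space $L$ is a segment with rays $e_1,e_2$ at one end and rays $e_3,e_4$ at the other. The segment has barycenter $(\frac12,\frac12,\frac12,\frac12)$. The barycenter for the ray $e_i$ has entry $1$ in position $i$ and $\frac13$ elsewhere. The order is the ray $e_1$, the segment, and then the rays $e_2,e_3,e_4$.

\subsection{The nested lexicographic order}\label{sec:NL}

We recall the order from \cite[Section 5.1]{BDNPP}. Label each flat of a maximal nested set by its least element that lies in no smaller flat of the nested set. Repeatedly remove the inclusion-minimal flat with the least label, and record the labels. The NL-order compares the resulting words lexicographically.

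Take the building set $\{1,2,3,4,23,124,1234\}$ in the Boolean lattice on four elements. Omitting $1234$, the facets and their words, in NL-order, are
\[
\begin{array}{llll}
\{1,2,23\}\colon1234,&\{1,2,124\}\colon1243,&\{1,3,23\}\colon1324,&\{1,3,4\}\colon1342,\\
\{1,4,124\}\colon1423,&\{2,4,23\}\colon2341,&\{2,4,124\}\colon2413,&\{3,4,23\}\colon3241.
\end{array}
\]
The sixth triangle $\{2,4,23\}$ meets the first five in the edge $\{2,23\}$ and the isolated vertex $4$. So the NL-order is not a shelling order.

\section{Constructing Normal Configurations}\label{sec:construct}

If $\varphi$ is continuous and affine on each cell, write $\nabla_\sigma\varphi\in V_\sigma$ for its gradient on the chamber $\sigma$. These gradients satisfy (N1).

The vertices sorted in \cite{BDNPP} are the gradients of a cubical function on a nested set fan, and by definition each lies in the relative interior of its chamber. The next proposition therefore places \cite[Theorem 1]{BDNPP} within Theorem \ref{thm:main}(2). As in the examples of \cite{BDNPP}, the lexicographically largest vertex comes first.

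\begin{proposition}\label{prop:cubical}
Let $\Sigma$ be a fan with support $L(M)$, and let $\varphi$ be continuous and linear on each cone. If $v_\sigma=\nabla_\sigma\varphi$ lies in the relative interior of $\sigma$ for every chamber, then $(v_\sigma)$ is a normal configuration.
\end{proposition}

\begin{proof}
Let $\sigma,\sigma'$ share a wall $\tau$. By (N1), $v_\sigma$ and $v_{\sigma'}$ have the same orthogonal projection $w$ to $V_\tau$. The vectors $u=v_\sigma-w$ and $u'=v_{\sigma'}-w$ are orthogonal to $V_\tau$ and point into $\sigma$ and $\sigma'$ respectively. At a plain wall they have opposite directions. At a branching wall they are positive multiples of $e_{A_i}-\frac{|A_i|}{|H|}e_H$ and $e_{A_j}-\frac{|A_j|}{|H|}e_H$, whose inner product is $-|A_i||A_j|/|H|$. In both cases $\langle u,u'\rangle<0$, so $\langle v_\sigma-v_{\sigma'},u\rangle=\langle u-u',u\rangle>0$.
\end{proof}

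For a general regular subdivision we correct the gradients by the barycenters \eqref{eq:bary}.

\begin{proposition}\label{prop:exist}
Let $\varphi$ witness the regularity of $\Sigma$. For large $s$, and for $t$ large in terms of $s$, the points
\[
v_\sigma=\nabla_\sigma\varphi-s\,e_E+t\,b_\sigma
\]
form a polymatroidal normal configuration.
\end{proposition}

\begin{proof}
All three terms lie in $V_\sigma$. At a plain wall $b_\sigma=b_{\sigma'}$, so (N1) and (N2) express the continuity and strict convexity of $\varphi$.

At a branching wall, $b_{\sigma_i}$ has sum $2$ on $H$ and sum $1$ on every other block of $\rho$, so (N1) holds. The quantity $a_i+a_j-h$ does not depend on $t$, and its coefficient of $s$ is $|H|-|A_i|-|A_j|>0$. So it is positive at all branching walls once $s$ is large. The coefficient of $t$ in $a_i$ is $1$, so we can then make every $a_i$ nonnegative. This gives (N3). Finally, (N3) implies \eqref{eq:N2}, because $a_i\geq\theta_{ij}a_i>\theta_{ij}(h-a_j)$.
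\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In Section \ref{sec:fields} we show that each point of $L$ flows into a unique chamber. In Section \ref{sec:criterion} we deduce a shelling criterion, and in Section \ref{sec:orders} we check it for the two orders of the theorem.

\subsection{Direction Fields}\label{sec:fields}

\begin{definition}
A \Dfn{direction field} for $\Sigma$ assigns a vector $u_\pi\in V_\pi$ to each partition $\pi$ of $E$ into $r$ blocks, so that
\begin{enumerate}
\item[(D1)] $u_\pi$ is strictly larger on a block $A$ than on a block $A'$ whenever $\min A<\min A'$, and
\item[(D2)] the vector $u_\sigma:=u_{\pi(\sigma)}$ is not in $V_\tau$ for any wall $\tau$ of a chamber $\sigma$.
\end{enumerate}
A wall of $\sigma$ is an \Dfn{entrance} of $\sigma$ if $u_\sigma$ points into $\sigma$ there, and an \Dfn{exit} of $\sigma$ otherwise.
\end{definition}

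Fix a direction field.

\begin{lemma}\label{lem:greedy}
For each loopless matroid $N$ of rank $r$ on $E$, exactly one partition $\pi$ satisfies $u_\pi\in L(N)$. Near this vector $u_\pi$, the set $L(N)$ coincides with $V_\pi$. The minima of the blocks of $\pi$ form the lexicographically first basis of $N$.
\end{lemma}

\begin{proof}
List the blocks of a partition $\pi$ as $D_1,\dots,D_r$ by increasing minima, and put $F_j=D_1\cup\dots\cup D_j$. Then $\min D_j=\min(E\setminus F_{j-1})$. By (D1) and Theorem \ref{thm:AK}, $u_\pi\in L(N)$ if and only if every $F_j$ is a flat. In that case $F_j$ has rank $j$, so
\[
F_j=\operatorname{cl}_N\bigl(F_{j-1}\cup\{\min(E\setminus F_{j-1})\}\bigr).
\]
This recursion has exactly one solution, and its differences are listed by increasing minima. The elements it adjoins are those chosen by the greedy algorithm. By (D1), $u_\pi$ lies in the relative interior of the corresponding chamber of the fine subdivision, and that chamber spans $V_\pi$.
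\end{proof}

\begin{lemma}\label{lem:unique}
For each $x\in L$, exactly one chamber $\sigma(x)$ contains $x$ and has no exit containing $x$. Its partition is the one that Lemma \ref{lem:greedy} assigns to $M_x$.
\end{lemma}

\begin{proof}
Let $\pi$ be that partition. Suppose that $x\in\sigma$ lies on no exit of $\sigma$. Then $x+\epsilon u_\sigma$ is in the relative interior of $\sigma$ for small $\epsilon>0$. By \eqref{eq:local} we have $u_\sigma\in L(M_x)$, so $\pi(\sigma)=\pi$. Thus the relative interior of $\sigma$ contains $x+\epsilon u_\pi$ for small $\epsilon>0$, which determines $\sigma$.

For existence, \eqref{eq:local} gives $x+\epsilon u_\pi\in L$ for small $\epsilon\geq0$. There are finitely many chambers, each closed and convex, so some chamber $\sigma$ contains these points for all small $\epsilon\geq0$. The cone $\R_{\geq0}(\sigma-x)$ is an $r$-dimensional convex subset of $L(M_x)$ containing $u_\pi$. By Lemma \ref{lem:greedy} it spans $V_\pi$. Hence $u_\sigma=u_\pi$. Since $x+\epsilon u_\sigma\in\sigma$, condition (D2) shows that $x$ lies on no exit.
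\end{proof}

Taking $x$ in the relative interior of a wall $\tau$, we see that $\tau$ is an entrance of exactly one chamber. We denote that chamber by $\tau^+$. At a branching wall, (D1) shows that $u_{\sigma_1}$ is a positive multiple of $e_{A_1}$ modulo $V_\tau$. Therefore
\begin{equation}\label{eq:plus}
\tau^+=\sigma_1\quad\text{at every branching wall.}
\end{equation}

\begin{lemma}\label{lem:sink}
At most one chamber has no exit.
\end{lemma}

\begin{proof}
Suppose that $\sigma$ has no exit, and let $x$ be any point of its affine span. Then $x+tu_\sigma$ is in the relative interior of $\sigma$ for large $t$, so $M_{x+tu_\sigma}$ is loopless. For large $t$, each basis of this matroid has maximum $u_\sigma$-weight among the bases of $M$. Hence $u_\sigma\in L(M)$, and Lemma \ref{lem:greedy} determines $\pi(\sigma)$. By Lemma \ref{lem:chamber}, two chambers without exits have the same affine span and the same vector $u_\sigma$. Their relative interiors then share the point $x+tu_\sigma$ for large $t$, so they are equal.
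\end{proof}

\subsection{A Shelling Criterion}\label{sec:criterion}

\begin{proposition}\label{prop:criterion}
Let $\prec$ be a linear order on the chambers. Suppose that, for every wall $\tau$, the chamber $\tau^+$ precedes the other chambers containing $\tau$. Then each chamber meets the union of its predecessors exactly in the union of its exits, and $\prec$ is a shelling order.
\end{proposition}

\begin{proof}
An exit $\tau$ of $\sigma$ lies in the earlier chamber $\tau^+$. It follows that the first chamber containing a point $x$ has no exit through $x$, and so it is $\sigma(x)$. If $x\in\sigma$ also lies in an earlier chamber, then $\sigma\neq\sigma(x)$, and Lemma \ref{lem:unique} puts $x$ on an exit of $\sigma$. This proves the first assertion. The first chamber has no exit, so by Lemma \ref{lem:sink} every other chamber has one.

It remains to show that the exits begin a shelling of the boundary. For each chamber, choose $z\in\sigma$ and put $p_\sigma=z+tu_\sigma$. For large $t$, this point violates the inequalities of the exits and strictly satisfies those of the entrances. Let $Q$ be a polytope whose interior contains every $p_\sigma$ and meets every cell. The facet inequalities of $\sigma\cap Q$ that $p_\sigma$ violates are exactly those of the truncated exits, and it satisfies the others strictly. So Theorem \ref{thm:BM} applies.

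Finally, let $\Sigma$ be a fan, and work modulo its lineality space. We may assume that the chambers have dimension at least two. Choose a linear form $\lambda$ that is positive on $\sigma\setminus\{0\}$ and nonzero on $u_\sigma$. Apply Theorem \ref{thm:BM} to the polytope $\sigma\cap\{\lambda=1\}$ and the point $u_\sigma/\lambda(u_\sigma)$. The exits give the violated facets if $\lambda(u_\sigma)>0$, and the remaining facets if $\lambda(u_\sigma)<0$.
\end{proof}

\subsection{The Two Orders}\label{sec:orders}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Proposition \ref{prop:exist}. For each of the other parts, we choose a direction field and show that $\tau^+$ is strictly larger than the other chambers at each wall $\tau$. Proposition \ref{prop:criterion} then applies, however ties are broken.

\medskip\noindent\emph{Part (2).}
Let $\gamma=(\epsilon,\epsilon^2,\dots,\epsilon^n)$. For a fixed nonzero vector $w$ and small $\epsilon>0$, the sign of $\langle w,\gamma\rangle$ is that of the first nonzero entry of $w$. We use this for finitely many $w$, so a single $\epsilon$ suffices.

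Let $u_\pi$ be the orthogonal projection of $\gamma$ to $V_\pi$. Its value on a block $A$ is $\epsilon^{\min A}(1/|A|+O(\epsilon))$, which gives (D1). If $w\in V_\sigma$ is a nonzero normal vector to a wall of $\sigma$, then $\langle w,u_\sigma\rangle=\langle w,\gamma\rangle\neq0$, which gives (D2). Let $\sigma'\neq\tau^+$ be a chamber containing $\tau$, and put $w=v_{\tau^+}-v_{\sigma'}$.

{\sf Case 1}: $\tau$ is plain. Then $w\in V_{\tau^+}$, so $\langle w,\gamma\rangle=\langle w,u_{\tau^+}\rangle$. This is positive by (N2).

{\sf Case 2}: $\tau$ is branching. By \eqref{eq:plus}, $w=v_{\sigma_1}-v_{\sigma_j}$ with $j\geq2$. On each block of $\rho$ other than $H$, the vector $w$ is constant and has sum zero by (N1). So $w$ vanishes outside $H$. On $A_1$ it is constant and has positive sum by (N2), and $A_1$ contains $\min H$.

In both cases the first nonzero entry of $w$ is positive.

\medskip\noindent\emph{Part (3).}
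The statement does not involve the order of $E$, so relabel to make $\gamma_1>\dots>\gamma_n$. Let $u_\pi$ take the value $\gamma_{\min A}$ on each block $A$, so that $u_\sigma=\gamma^\sigma$. Then (D1) holds, and (D2) is the genericity of $\gamma$.

{\sf Case 1}: $\tau$ is plain. The two chambers have the same vector $\gamma^\sigma$, and it points into $\tau^+$. The required inequality is (N2).

{\sf Case 2}: $\tau$ is branching. Put $g_i=\gamma_{\min A_i}$, so that $g_1>\dots>g_k$. By (N1), the blocks outside $H$ contribute equally to all the numbers $\langle v_{\sigma_i},\gamma^{\sigma_i}\rangle$. For $j\geq2$ we obtain
\begin{align*}
\langle v_{\sigma_1},\gamma^{\sigma_1}\rangle-\langle v_{\sigma_j},\gamma^{\sigma_j}\rangle
&=g_1a_1+g_2(h-a_1)-g_ja_j-g_1(h-a_j)\\
&=(g_1-g_2)(a_1+a_j-h)+(g_2-g_j)a_j.
\end{align*}
This is positive by (N3).
\end{proof}

\section{Convex Ear Decompositions}\label{sec:ears}

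A \Dfn{convex ear decomposition} \cite{Ch} of a pure simplicial complex is a sequence of full-dimensional subcomplexes that cover it and satisfy two conditions. The first subcomplex is the boundary of a simplicial polytope. Each later one is a ball, is a proper subcomplex of the boundary of such a polytope, and meets the union of its predecessors exactly in its own boundary. We index the ears by bases, as Nyman--Swartz did for the fine subdivision \cite{NS}.

\begin{proof}[Proof of Theorem \ref{thm:ears}]
Let $\Sigma$ be the fan and $M$ the matroid. Fix a polymatroidal normal configuration, a generic $\gamma$ with $\gamma_1>\dots>\gamma_n$, and the direction field from the proof of Theorem \ref{thm:main}(3).

\medskip\noindent\emph{The spheres.}
For a basis $B$ of $M$, let $L_B$ be the closed set of $x\in L(M)$ for which $B$ is a basis of $M_x$. As in \cite{FS,Ri}, basis exchange shows that $L_B$ is defined by
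\begin{equation}\label{eq:LB}
x_i=\min\{x_b:b\in B,\ B-b+i\text{ is a basis of }M\}\qquad(i\notin B).
\end{equation}
So the projection $L_B\to\R^B$ is a homeomorphism. By Lemma \ref{lem:chamber}, a chamber $\sigma$ lies in $L_B$ if $B$ is a transversal of $\pi(\sigma)$, and otherwise its relative interior misses $L_B$. The chambers in $L_B$ therefore project onto a closed dense subset of $\R^B$, and so form a complete simplicial fan $\Sigma_B$.

The functions $\langle v_\sigma,\cdot\rangle$ on these chambers agree along walls by (N1), so they define a piecewise linear function on $\R^B$. It is strictly convex across plain walls by (N2). At a branching wall, the two chambers of $\Sigma_B$ are $\sigma_i$ and $\sigma_j$, where $A_i$ and $A_j$ are the classes that meet $B$. The vectors $e_{A_i}+e_{A_j}$ and $e_H$ have the same projection, so strict convexity there is the inequality $a_i+a_j>h$. Hence $\Sigma_B$ is the normal fan of a simple polytope, and its simplicial complex is the boundary of a simplicial polytope. After perturbing $\gamma$, we may assume that $\gamma|_B$ is parallel to no wall of $\Sigma_B$, for all $B$.

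\medskip\noindent\emph{The ears.}
Let $B(\sigma)$ be the set of minima of the blocks of $\pi(\sigma)$. Let $\Delta_B\subseteq\Sigma_B$ be generated by the chambers with $B(\sigma)=B$, and list the nonempty $\Delta_B$ in the lexicographic order of $B$. For each chamber $\sigma$ containing a point $x$, the set $B(\sigma)$ is a basis of $M_x$. By Lemmas \ref{lem:greedy} and \ref{lem:unique}, $B(\sigma(x))$ is the lexicographically first basis $B_x$ of $M_x$. So a point $x$ of $\Delta_B$ lies in an earlier ear if and only if $B\neq B_x$.

We claim that a point $x\in L_B$ has $B\neq B_x$ if and only if it lies in a chamber of $\Sigma_B$ outside $\Delta_B$. If $\sigma$ is such a chamber, then $B(\sigma)$ is a basis of $M_x$ that precedes the transversal $B$. Conversely, if $B\neq B_x$, then $B-b+i$ is a basis of $M_x$ for some $b\in B$ and $i\notin B$ with $i<b$. Thus $b$ attains the minimum in \eqref{eq:LB} for $i$. Lower $x_b$ slightly, and then perturb generically in $\R^B$. This gives points of $L_B$, arbitrarily near $x$ and interior to chambers, at which $b$ still attains the minimum. In these chambers $B$ and $B-b+i$ are both transversals, so $B(\sigma)\neq B$. The claim follows.

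Taking $x=0$ shows that the first ear is all of its sphere $\Sigma_B$, and that the other ears are proper subcomplexes of theirs. The claim also shows that $\Delta_B$ meets the earlier ears exactly where it meets the other chambers of $\Sigma_B$. If $\Delta_B$ is a ball, this set is its boundary.

\medskip\noindent\emph{The later ears are balls.}
View $\R^B$ as the Bergman fan of a free matroid, with the order on $B$ reversed. Then $-\gamma|_B$ is a direction field for $\Sigma_B$, and the Bruggesser--Mani order for this vector satisfies the hypothesis of Proposition \ref{prop:criterion}.

Let $\sigma$ be a chamber of $\Delta_B$, and let $\tau$ be an exit of $\sigma$ for $-\gamma|_B$. Since $\gamma^\sigma$ projects to $\gamma|_B$, we have $\sigma=\tau^+$ for the original field on $\Sigma$. The other chamber $\sigma'$ of $\Sigma_B$ at $\tau$ also belongs to $\Delta_B$. This is clear if $\tau$ is plain. If $\tau$ is branching, then $\sigma=\sigma_1$ and $B\cap H=\{\min A_1,\min A_2\}$, so $\sigma'=\sigma_2$ and $B(\sigma')=B$.

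We may therefore move the chambers of $\Delta_B$ to the front of the order without violating the hypothesis of Proposition \ref{prop:criterion}. So each later ear is a shellable proper subcomplex of a simplicial sphere of the same dimension. Such a complex is a ball \cite{DaK}.
\end{proof}

\section{The Positive Side of a Bergman Fan}\label{sec:positive}

Let $T$ be the set of ten edges of $K_5$, and call the edge set of a $4$-cycle a \Dfn{square}. Any two edges lie in exactly two squares, and two squares share at most two edges. For $i,j\in T$, let $c(i,j)\in\F_2$ be $1$ if $i$ and $j$ have no common vertex, and $0$ otherwise. Three distinct edges form a triangle, a star, a path, or a two-edge path together with a disjoint edge. These contain $0$, $0$, $1$ and $2$ disjoint pairs respectively. Hence
\begin{equation}\label{eq:odd}
c(i,j)+c(j,k)+c(i,k)=1\iff i,j,k\text{ are distinct edges of a square.}
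\end{equation}
These triples form the regular two-graph on ten points \cite{Se}. We will build a matroid in which each triple of points lying over one of them spans a plane of negative weight.

Let $\F=\F_{32}$, with trace $\Tr\colon\F\to\F_2$, and fix distinct elements $t_i\in\F$ for $i\in T$.

\begin{lemma}\label{lem:twist}
There are functions $f_S\colon S\to\F$, one for each square, such that whenever $S\neq S'$ are the squares containing two edges $i\neq j$,
\[
\Tr\frac{f_S(i)+f_S(j)}{t_i+t_j}\neq\Tr\frac{f_{S'}(i)+f_{S'}(j)}{t_i+t_j}.
\]
\end{lemma}

\begin{proof}
It suffices to show that the six traces attached to a square $S$ can be prescribed arbitrarily. They are $\F_2$-linear in $f_S$. If they were dependent, there would be a graph on the vertex set $S$, with at least one edge, whose traces sum to zero for all $f_S$. The trace form is nondegenerate, so for each $i\in S$ we would have
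\[
\sum_{j\text{ adjacent to }i}\frac1{t_i+t_j}=0.
\]
The terms are nonzero and distinct, so no vertex has degree one or two, and the graph is complete. After an affine substitution, the four values $t_i$ are $0,1,p,q$. The equations at $0$ and $1$ become $pq=p+q$ and $pq=1$. Then $p^2+p+1=0$, which is impossible because $\F^\times$ has order $31$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
The ground set is $P\sqcup N$, where $P=T\times\F$ has $320$ elements and $N=\F\times\F_2$ has $64$. For each square $S$ and all $\alpha,\beta,\delta\in\F$, form the five-element set
\[
X(S,\alpha,\beta,\delta)=\{(i,\ \alpha t_i^2+\beta t_i+\delta+f_S(i)):i\in S\}\ \sqcup\ \{(\alpha,\Tr\beta)\}.
\]
Suppose that $X(S,\alpha,\beta,\delta)$ and $X(S',\alpha',\beta',\delta')$ share three elements. We show that their parameters agree.

{\sf Case 1}: All three elements lie in $P$. Then $S=S'$, and the two quadratic polynomials agree at three points, so they are equal.

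{\sf Case 2}: One element lies in $N$, and two lie in $P$, over edges $i\neq j$. Then $\alpha=\alpha'$ and $\Tr\beta=\Tr\beta'$, while
\[
\beta+\beta'=\frac{f_S(i)+f_S(j)}{t_i+t_j}+\frac{f_{S'}(i)+f_{S'}(j)}{t_i+t_j}.
\]
Lemma \ref{lem:twist} forces $S=S'$. Then $\beta=\beta'$ and $\delta=\delta'$.

So each triple lies in at most one of the sets $X$. By the standard description of paving matroids \cite[Section 2.1]{Ox}, these sets and the triples contained in none of them are the planes of a matroid of rank $4$. Its points and lines are all the subsets of sizes one and two.

Give weight $1$ to the elements of $P$ and weight $-5$ to those of $N$. The total is zero, each set $X$ has weight $-1$, and no nonempty proper flat has weight zero. A small perturbation with total zero therefore leaves $\cL^{>0}$ unchanged and makes the weight generic, meaning nonzero on every nonempty proper subset. Three elements of $P$ over the same edge form a positive plane, so the order complex of $\cL^{>0}$ has dimension two.

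Each $F\in\cL^{>0}$ meets $P$. Choose an element of $F\cap P$, and let $\iota(F)\in T$ be its first coordinate. Define a $1$-cochain on the order complex by $z(F,F')=c(\iota(F),\iota(F'))$. Suppose that $z$ has nonzero sum around a triangle $F\subsetneq F'\subsetneq F''$. By \eqref{eq:odd}, the three chosen elements lie over distinct edges of a square. By interpolation they lie in one of the sets $X$, which is then their closure. Hence $F''=X$, which is impossible because $X$ has negative weight. So $z$ is a cocycle.

Finally, take $p_1,p_2,p_3\in P$ over distinct edges $i,j,k$ of a square. The positive flats
\[
\{p_1\},\ \{p_1,p_2\},\ \{p_2\},\ \{p_2,p_3\},\ \{p_3\},\ \{p_1,p_3\}
\]
form a hexagon in the order complex. Whichever elements were chosen, $z$ sums to $c(i,j)+c(j,k)+c(i,k)=1$ around it. The hexagon is therefore nonzero in $H_1(\cL^{>0};\F_2)$. A pure shellable complex of dimension two is simply connected, so this complex is not shellable.
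\end{proof}

\end{document}
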